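\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bd}{\partial_{\infty}\Gamma}
\newcommand{\bdtwo}{\partial_{\infty}^{(2)}\Gamma}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ch}{\overline{\mathfrak{a}}^{+}}

\title[Anosov representations and the Cartan property]{Anosov representations and the Cartan property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Tsouvalas showed that a representation of a word hyperbolic group into a real
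semisimple Lie group is $P_\theta$-Anosov exactly when it is
$P_\theta$-divergent and has a transverse pair of continuous equivariant limit
maps, one of which has the Cartan property. We give a short proof of this
theorem, carried out directly in the flag space $G/P_\theta^+$. Both
implications follow from a single lemma, which rests on the fact that a linear
map that is constant on a non-empty open set is zero.
\end{abstract}

\maketitle

\section{Introduction}

Labourie \cite{Labourie} and Guichard--Wienhard \cite{GW} defined Anosov
representations by asking that a geodesic flow contract certain vector bundles.
Since this condition is hard to check directly, much work has gone into
replacing it by conditions on limit maps and on the Cartan projection, notably
by Kapovich--Leeb--Porti \cite{KLP},
Gu\'eritaud--Guichard--Kassel--Wienhard \cite{GGKW} and
Bochi--Potrie--Sambarino \cite{BPS}. This note concerns a characterization due
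to Tsouvalas \cite[Thm. 1.1]{T}. We prove both of its implications from the
dynamical definition, without appealing to any other result about Anosov
representations.

\subsection{The characterization in terms of the Cartan property}
Let $G$ be a real semisimple Lie group, with Cartan decomposition
$G=K\exp(\ch)K$, Cartan projection $\mu:G\to\ch$ and simple restricted roots
$\Delta$. For $\theta\subset\Delta$, let $P_\theta^{\pm}$ be the associated
opposite parabolic subgroups. Our conventions are those of \cite{T} and are
recalled in \S\ref{Background}.

\begin{theorem}[Tsouvalas]\label{main}
Let $\Gamma$ be a word hyperbolic group, $G$ a real semisimple Lie group and
$\theta\subset\Delta$. A representation $\rho:\Gamma\to G$ is
$P_\theta$-Anosov if and only if both of the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho$ is $P_\theta$-divergent;
\item there are continuous, $\rho$-equivariant, transverse maps
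$\xi^{\pm}:\bd\to G/P_\theta^{\pm}$ such that $\xi^+$ has the Cartan property.
\end{enumerate}
\end{theorem}

Here $\rho$ is \emph{$P_\theta$-divergent} if
$\min_{\alpha\in\theta}\alpha(\mu(\rho(\gamma)))\to\infty$ as $\gamma$ leaves
every finite subset of $\Gamma$. The maps $\xi^{\pm}$ are \emph{transverse} if
$(\xi^+(x),\xi^-(y))$ lies in the $G$-orbit of $(P_\theta^+,P_\theta^-)$
whenever $x\neq y$. For each $g\in G$ choose a decomposition
$g=k_g\exp(\mu(g))k_g'$ with $k_g,k_g'\in K$, and put
$\Xi(g)=k_gP_\theta^+$. The map $\xi^+$ has the \emph{Cartan property} if
$\Xi(\rho(\gamma_n))\to\xi^+(x)$ whenever $\gamma_n\to x\in\bd$. Our
arguments apply to every choice of the decompositions.

The idea of the proof is as follows. A flow segment running from near the
identity to near $\gamma\in\Gamma$ gives two factorizations
\[
\rho(\gamma)=h\,\ell\,(h')^{-1}=k\,a\,k'.
\]
The first comes from the limit maps, and the second is the Cartan
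decomposition. In both, the outer factors are bounded and the middle factor
lies in the Levi subgroup $P_\theta^+\cap P_\theta^-$, which acts
\emph{linearly} on the big cell of $G/P_\theta^+$. The Anosov condition says
that, for long segments, $\ell$ is small as a linear map. Conditions (i) and
(ii) say that $a$ is small and that $kP_\theta^+$ is close to $hP_\theta^+$.
Lemma \ref{key} transfers smallness from either factorization to the other.

\subsection*{Comparison to previous proofs and related results}
In \cite[\S 7]{T}, the sufficiency of (i) and (ii) is first reduced to
torsion-free groups by Selberg's lemma. It is then reduced to the projective
case by an auxiliary linear representation of $G$ and the transfer result
\cite[Prop. 4.3]{GW}. One bundle is handled by a computation with singular
values together with \cite[Prop. 3.2]{T}, and the other by the block matrix
estimates of \cite[Lem. 3.1]{T}. Necessity is quoted from earlier work, in
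particular from \cite[Thm. 1.3 \& 5.3]{GGKW}. None of these steps is needed
here, and necessity requires no separate estimate.

Related characterizations put hypotheses on both limit maps. In
\cite[Thm. 1.3]{GGKW} the maps are dynamics preserving. In
\cite[Thm. 1.1]{KLP} the group is asymptotically embedded, and the proof uses
expansion estimates derived from the geometry of the symmetric space. In the
work of Canary--Zhang--Zimmer \cite[Thm. 1.2]{CZZ1} and Zhu--Zimmer \cite{ZZ},
which also allows cusps, the maps are strongly dynamics preserving; the
arguments are made for special linear groups and carried over to general $G$
afterwards. See also Canary's notes \cite{Canary} for the linear theory.

The ingredients of our proof have precedents. Encoding the flow by elements of
the Levi subgroup is an idea of Guichard--Wienhard \cite[\S 3]{GW}. It is
known that one of the two contraction conditions implies the other; see
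\cite[\S 3]{GW} and, for the duality in the linear case, \cite[\S 3]{CZZ1}.
The link between divergence and contraction of the big cell, on which the
Cartan subgroup acts linearly, goes back to Benoist \cite[\S 3]{Benoist}; see
also \cite[\S 4]{KLP}. The statements closest to Lemma \ref{key} are
\cite[Prop. 2.3]{CZZ2} and those of \cite[App. A]{Weisman}. The compactness
arguments in \S\ref{Background} are standard. What we add is to treat $\ell$
and $a$ on an equal footing, as linear maps of the same chart. One elementary
lemma then gives both implications for every $G$ and $\theta$.

\subsection*{Organization of the paper}
In \S\ref{Background} we state the facts that we use about Lie groups and flow
spaces, and recall the definition of an Anosov representation. The lemma and
its consequence for the flow are proved in \S\ref{Contraction}, and Theorem
\ref{main} is deduced in \S\ref{Main}.

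\section{Background}\label{Background}

\subsection*{Conventions}
We assume that $\Gamma$ is infinite and that $\theta\neq\emptyset$, since
otherwise there is nothing to prove. The group $\Gamma$ may be elementary and
may have torsion. We write $\bdtwo$ for the space of pairs of distinct points
of $\bd$. For $g\in G$ and a tangent vector $v$ to a flag space, $gv$ denotes
the image of $v$ under the differential of $g$.

\subsection{Lie theory}
As in \cite{T}, the group $G$ is linear, non-compact and semisimple, with
finitely many components. The Cartan projection $\mu(g)$ is the unique
$H\in\ch$ with $g\in K\exp(H)K$.\footnote{For disconnected $G$, this uniqueness
is part of the standing assumptions, and it gives $G=G^0Z_K(\mathfrak a)$.
Indeed, every component contains some $k\in K$ preserving $\ch$, and uniqueness
applied to $k\exp(H)k^{-1}$ shows that $k$ centralizes $\mathfrak a$. Hence $G$
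and $G^0$ have the same flag spaces.}
Let $\Sigma^+$ be the set of positive restricted roots, and put
\[
\n^{\pm}=\bigoplus_{\beta\in\Sigma^+\smallsetminus
\operatorname{span}(\Delta\smallsetminus\theta)}\mathfrak g_{\pm\beta}.
\]
Then $\mathfrak g=\n^-\oplus\mathfrak l\oplus\n^+$, where $\mathfrak l$ is the
sum of $\mathfrak g_0$ and the remaining root spaces, and $P_\theta^{\pm}$ is
the normalizer of $\mathfrak l\oplus\n^{\pm}$. Let $o^{\pm}$ be the base point
of $G/P_\theta^{\pm}$. The stabilizer of the pair $o=(o^+,o^-)$ is the Levi
subgroup $L=P_\theta^+\cap P_\theta^-$, which contains $\exp(\mathfrak a)$.
We use the following standard facts; see \cite[Ch. VI--VII]{Knapp}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The group $\Ad(L)$ preserves $\n^+$ and $\n^-$, and the
Killing form pairs these two spaces non-degenerately.
\item\label{L2} There are $L$-equivariant identifications
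$\mathsf T_{o^{\pm}}(G/P_\theta^{\pm})=
\mathfrak g/(\mathfrak l\oplus\n^{\pm})=\n^{\mp}$. The map $g\mapsto go$ from
$G$ to $G/P_\theta^+\times G/P_\theta^-$ is a submersion, and hence is open.
\item\label{L3} (Bruhat decomposition.) The map $u(X)=\exp(X)o^+$ is a
homeomorphism from $\n^-$ onto a dense open subset
$\Omega\subset G/P_\theta^+$, called the \emph{big cell}.
\end{enumerate}
Since $L$ fixes $o^+$, it acts linearly in the chart $u$:
\begin{equation}\label{linear}
\ell\, u(X)=u\big(\Ad(\ell)X\big),\qquad \ell\in L,\ X\in\n^-.
\end{equation}

Fix a Euclidean norm on $\n^-$ for which the root spaces are orthogonal, and
give $\n^+$ the dual norm by means of \ref{L1}. The Killing form is
$\Ad$-invariant, so $\Ad(\ell^{-1})|_{\n^+}$ is the transpose of
$\Ad(\ell)|_{\n^-}$. These two maps therefore have the same operator norm,
which we denote by
\begin{equation}\label{dual}
\|\ell\|:=\big\|\Ad(\ell)|_{\n^-}\big\|=\big\|\Ad(\ell^{-1})|_{\n^+}\big\|,
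\qquad \ell\in L.
\end{equation}
The element $\exp(H)$ acts on $\mathfrak g_{-\beta}$ by $e^{-\beta(H)}$. Each
root occurring in $\n^+$ is a sum of simple roots, at least one of which is in
$\theta$, and every element of $\theta$ occurs. Hence
\begin{equation}\label{gap}
\|\exp(H)\|=e^{-\min_{\alpha\in\theta}\alpha(H)}\leqslant 1,\qquad H\in\ch.
\end{equation}

\subsection{Flow spaces for hyperbolic groups}
The flow space of $\Gamma$ \cite{Gromov,Champetier,Mineyev} (see also
\cite[\S 2]{GW}) is a proper metric space $\hat\Gamma$ carrying an action of
$\Gamma$ and a continuous flow $(\varphi_t)_{t\in\mathbb R}$ that commute. It
has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The action of $\Gamma$ is isometric, properly discontinuous
and cocompact. Its orbit maps are quasi-isometries, and they identify the
boundary of $\hat\Gamma$ with $\bd$.
\item\label{F2} The flow lines $t\mapsto\varphi_t(m)$ are quasi-geodesics with
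uniform constants. Their endpoints are denoted by
$\tau^{\pm}(m)=\lim_{t\to\pm\infty}\varphi_t(m)$.
\item\label{F3} The map $\tau=(\tau^+,\tau^-)$ induces an equivariant
homeomorphism $\hat\Gamma/\mathbb R\to\bdtwo$. In particular,
$\tau:\hat\Gamma\to\bdtwo$ is continuous, open and onto.
\end{enumerate}
If $m_n\to m$ in $\hat\Gamma$ and $t_n\to\pm\infty$, then by \ref{F2} and the
Morse lemma the Gromov product of $\varphi_{t_n}(m_n)$ and $\tau^{\pm}(m_n)$
tends to infinity. As $\tau^{\pm}$ is continuous, we get
\begin{equation}\label{endpoints}
m_n\to m,\quad t_n\to\pm\infty\quad\Longrightarrow\quad
\varphi_{t_n}(m_n)\to\tau^{\pm}(m).
\end{equation}
We also use the convergence property of hyperbolic groups \cite{Tukia}: if
$\gamma_n\to x\in\bd$ and $\gamma_n^{-1}\to x'\in\bd$, then $\gamma_nz\to x$
for every $z\in\bd\smallsetminus\{x'\}$.

\begin{definition}
A sequence $(m_n,t_n,\gamma_n)$ in $\hat\Gamma\times[0,\infty)\times\Gamma$ is
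a \emph{return sequence based at $m\in\hat\Gamma$} if $m_n\to m$,
$t_n\to\infty$, and the points $m_n':=\gamma_n^{-1}\varphi_{t_n}(m_n)$
converge in $\hat\Gamma$.
\end{definition}

\begin{lemma}\label{returns}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(m_n,t_n,\gamma_n)$ is a return sequence based at $m$, then
$\gamma_n\to\tau^+(m)$.
\item Let $(x,y)\in\bdtwo$ and $\gamma_n\to x$. After passing to a
subsequence, there is a return sequence $(m_n,t_n,\gamma_n)$ based at a point
$m$ with $\tau(m)=(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{endpoints} we have $\gamma_nm_n'\to\tau^+(m)$, and $(m_n')$ is
bounded.

(ii) We may assume that $\gamma_n^{-1}\to x'\in\bd$. Pick $z\neq x'$ in $\bd$.
The convergence property gives $(\gamma_nz,y)\to(x,y)$ and
$(z,\gamma_n^{-1}y)\to(z,x')$, and both limits lie in $\bdtwo$. Since $\tau$
is open and onto, for large $n$ we can lift these two sequences to convergent
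sequences $m_n\to m$ and $m_n'\to m'$. The points $m_n$ and $\gamma_nm_n'$
have the same image under $\tau$, so $\gamma_nm_n'=\varphi_{t_n}(m_n)$ for
some $t_n\in\mathbb R$. Now $\gamma_nm_n'\to x$. So no subsequence of $(t_n)$
is bounded, and by \eqref{endpoints} none tends to $-\infty$, because
$\tau^-(m)=y\neq x$. Hence $t_n\to\infty$.
\end{proof}

\subsection{Anosov representations}\label{Anosov}
Let $\rho:\Gamma\to G$ be a representation with continuous, equivariant,
transverse maps $\xi^{\pm}:\bd\to G/P_\theta^{\pm}$. The map
\[
\sigma=(\sigma^+,\sigma^-):=(\xi^+\circ\tau^+,\xi^-\circ\tau^-):
\hat\Gamma\longrightarrow Go\cong G/L
\]
is continuous, equivariant and constant along flow lines. The spaces
$E_m^{\pm}=\mathsf T_{\sigma^{\pm}(m)}(G/P_\theta^{\pm})$ form two vector
bundles over $\hat\Gamma$, and $E^{\pm}_{\varphi_t(m)}=E^{\pm}_m$. A
continuous family of norms $|\cdot|_m$ on these bundles is \emph{equivariant}
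if $|\rho(\gamma)v|_{\gamma m}=|v|_m$ for all $\gamma$, $m$ and $v$.

Such families exist. Take Riemannian norms $|\cdot|$ on the flag spaces and a
continuous, compactly supported function $f\geqslant0$ on $\hat\Gamma$ that is
positive somewhere on each $\Gamma$-orbit. Then set
$|v|_m=\sum_{\gamma\in\Gamma}f(\gamma^{-1}m)\,|\rho(\gamma)^{-1}v|$.

\begin{definition}[\cite{Labourie,GW}; see {\cite[\S 2.5]{T}}]\label{def}
The representation $\rho$ is \emph{$P_\theta$-Anosov} if there are maps
$\xi^{\pm}$ as above, an equivariant family of norms, and constants $C,c>0$
such that
\begin{equation}\label{anosov}
|v|_m\leqslant Ce^{-ct}|v|_{\varphi_t(m)}\qquad\text{and}\qquad
|w|_{\varphi_t(m)}\leqslant Ce^{-ct}|w|_m
\end{equation}
for all $m\in\hat\Gamma$, $t\geqslant0$, $v\in E^+_m$ and $w\in E_m^-$.
\end{definition}

The equivalent formulation in terms of flat sections is discussed in Remark
\ref{section}. Given $\xi^{\pm}$ and an equivariant family of norms, put
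\[
D(m,t)=\max\Bigg\{\sup_{0\neq v\in E^+_m}\frac{|v|_m}{|v|_{\varphi_t(m)}},\
\sup_{0\neq w\in E^-_m}\frac{|w|_{\varphi_t(m)}}{|w|_m}\Bigg\},
\qquad D(t)=\sup_{m\in\hat\Gamma}D(m,t).
\]

\begin{lemma}\label{uniform}
The inequalities \eqref{anosov} hold for some $C,c>0$ if and only if
$D(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The inequalities say that $D(t)\leqslant Ce^{-ct}$, which gives one direction.
The function $D(m,t)$ is continuous and $\Gamma$-invariant in $m$, so by
cocompactness $D(t)$ is bounded on bounded intervals. Moreover
$D(s+t)\leqslant D(s)D(t)$. Hence, if $D(T)\leqslant\frac12$ for some $T>0$,
then $D(t)\leqslant2^{-\lfloor t/T\rfloor}\sup_{[0,T]}D$ for all
$t\geqslant0$.
\end{proof}

\section{The contraction property}\label{Contraction}

We begin with the lemma on which both implications depend.

\begin{lemma}\label{key}
Let $\ell_n,\ell_n'\in L$ satisfy $\ell_n'=p_n\ell_nq_n$, where $p_n\to p$ and
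$q_n\to q$ in $G$. Suppose that $\|\ell_n\|\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\in P_\theta^+$, then $\|\ell_n'\|\to0$.
\item If $\|\ell_n'\|$ is bounded, then $p\in P_\theta^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{L3}, the set $U=u^{-1}(\Omega\cap q^{-1}\Omega)$ is open and non-empty
in $\n^-$. Fix $X\in U$. For large $n$ we have $q_nu(X)=u(Y_n)$, where $(Y_n)$
is a convergent sequence in $\n^-$. Thus $\Ad(\ell_n)Y_n\to0$, and
\eqref{linear} gives
\begin{equation}\label{collapse}
u\big(\Ad(\ell_n')X\big)=p_n\ell_nq_nu(X)=p_n\,u\big(\Ad(\ell_n)Y_n\big)
\longrightarrow po^+.
\end{equation}

(i) Here $po^+=u(0)$, so $\Ad(\ell'_n)X\to0$ for every $X\in U$. As $U$
contains a basis of $\n^-$, we get $\|\ell_n'\|\to0$.

(ii) Let $A\in\operatorname{End}(\n^-)$ be a subsequential limit of
$\Ad(\ell_n')|_{\n^-}$. By \eqref{collapse}, $u(AX)=po^+$ for every $X\in U$.
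The linear map $A$ is therefore constant on $U$, so $A=0$ and
$po^+=u(0)=o^+$.
\end{proof}

Now let $\rho$, $\sigma$ and $D$ be as in \S\ref{Anosov}, for an arbitrary
equivariant family of norms. We do not assume \eqref{anosov}.

\begin{proposition}\label{contraction}
For a return sequence $(m_n,t_n,\gamma_n)$ based at $m$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D(m_n,t_n)\to0$;
\item $\min_{\alpha\in\theta}\alpha(\mu(\rho(\gamma_n)))\to\infty$ and
$\Xi(\rho(\gamma_n))\to\sigma^+(m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\rho(\gamma_n)=k_na_nk_n'$ for the chosen Cartan decomposition, where
$a_n=\exp(\mu(\rho(\gamma_n)))\in L$. Each of (a) and (b) passes to
subsequences, and each holds as soon as every subsequence has a further
subsequence satisfying it. We may therefore assume that $k_n\to k$ and
$k_n'\to k'$.

Recall that $m_n'=\gamma_n^{-1}\varphi_{t_n}(m_n)$ converges. By \ref{L2}
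there are convergent sequences $h_n\to h$ and $h_n'\to h'$ in $G$ with
$h_no=\sigma(m_n)$ and $h_n'o=\sigma(m_n')$. Since
$\rho(\gamma_n)\sigma(m_n')=\sigma(\varphi_{t_n}(m_n))=\sigma(m_n)$, the
element
\[
\ell_n:=h_n^{-1}\rho(\gamma_n)h_n'
\]
fixes $o$, and so lies in $L$.

We first express (a) in terms of $\ell_n$. Write $\asymp$ for equality up to a
multiplicative constant independent of $n$ and of the vectors involved. The
sequences $m_n,m_n',h_n,h_n'$ converge and the norms are continuous. Hence
$|h_nZ|_{m_n}\asymp|Z|\asymp|h_n'Z|_{m_n'}$ for $Z$ in $\n^-$ or $\n^+$,
viewed as a tangent vector by \ref{L2}. Arbitrary vectors $v\in E^+_{m_n}$ and
$w\in E^-_{m_n}$ can be written as
\[
v=h_n\Ad(\ell_n)X=\rho(\gamma_n)h_n'X,\qquad
w=h_nY=\rho(\gamma_n)h_n'\Ad(\ell_n^{-1})Y,
\]
with $X\in\n^-$ and $Y\in\n^+$. Since $\varphi_{t_n}(m_n)=\gamma_nm_n'$,
equivariance of the norms gives, for non-zero $v$ and $w$,
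\[
\frac{|v|_{m_n}}{|v|_{\varphi_{t_n}(m_n)}}\asymp\frac{|\Ad(\ell_n)X|}{|X|},
\qquad
\frac{|w|_{\varphi_{t_n}(m_n)}}{|w|_{m_n}}\asymp
\frac{|\Ad(\ell_n^{-1})Y|}{|Y|}.
\]
By \eqref{dual}, $D(m_n,t_n)\asymp\|\ell_n\|$. Thus (a) says that
$\|\ell_n\|\to0$. On the other hand, $\sigma^+(m)=ho^+$, so by \eqref{gap}
condition (b) says that $\|a_n\|\to0$ and $h^{-1}k\in P_\theta^+$.

It remains to apply Lemma \ref{key} to the two identities
\[
\ell_n=(h_n^{-1}k_n)\,a_n\,(k_n'h_n'),\qquad
a_n=(k_n^{-1}h_n)\,\ell_n\,(k_n'h_n')^{-1}.
\]
If (b) holds, part (i) applied to the first identity gives $\|\ell_n\|\to0$.
If (a) holds, we use the second identity. Since $\|a_n\|\leqslant1$ by
\eqref{gap}, part (ii) gives $k^{-1}h\in P_\theta^+$, and then part (i) gives
$\|a_n\|\to0$.
\end{proof}

\section{The characterization of Anosov representations}\label{Main}

\begin{proof}[Proof of Theorem \ref{main}]
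Suppose that $\rho$ is $P_\theta$-Anosov, with maps $\xi^{\pm}$ and norms as
in Definition \ref{def}. Let $\gamma_n\to x\in\bd$ and choose $y\neq x$ in
$\bd$. By Lemma \ref{returns}(ii), every subsequence of $(\gamma_n)$ has a
further subsequence belonging to a return sequence based at some $m$ with
$\tau(m)=(x,y)$. Along it we have $D(m_n,t_n)\leqslant D(t_n)\to0$, so
Proposition \ref{contraction} gives
\[
\min_{\alpha\in\theta}\alpha\big(\mu(\rho(\gamma_n))\big)\to\infty
\qquad\text{and}\qquad\Xi(\rho(\gamma_n))\to\xi^+(x).
\]
These limits therefore hold along the whole sequence. The second is the Cartan
property, which proves (ii). The first proves (i), because $\Gamma\cup\bd$ is
compact.

Conversely, suppose that (i) and (ii) hold, and fix an equivariant family of
norms for the pair $(\xi^+,\xi^-)$. By Lemma \ref{uniform} it suffices to show
that $D(t)\to0$. If this fails, there are $\varepsilon>0$, $t_n\to\infty$ and
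$m_n\in\hat\Gamma$ with $D(m_n,t_n)\geqslant\varepsilon$. Choose a compact set
$\mathcal C\subset\hat\Gamma$ with $\Gamma\mathcal C=\hat\Gamma$. By
invariance of $D$ we may take $m_n\in\mathcal C$, and we choose $\gamma_n$
with $\gamma_n^{-1}\varphi_{t_n}(m_n)\in\mathcal C$. After passing to a
subsequence, $(m_n,t_n,\gamma_n)$ is a return sequence based at some $m$, and
$\gamma_n\to\tau^+(m)$ by Lemma \ref{returns}(i). Divergence and the Cartan
property now give condition (b) of Proposition \ref{contraction}. Hence
$D(m_n,t_n)\to0$, a contradiction.
\end{proof}

\begin{remark}\label{section}
In \cite{Labourie,GW} the definition starts from a section that is flat along
flow lines and satisfies \eqref{anosov}. Such a section is a continuous
equivariant map $\sigma:\hat\Gamma\to G/L$ that is constant along flow lines.
It is standard that $\sigma$ then comes from a pair of limit maps, so that this
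definition agrees with Definition \ref{def}. The argument above also proves
this fact.

Indeed, Proposition \ref{contraction} uses only these properties of $\sigma$.
View $\sigma$ as a map on $\bdtwo$ by \ref{F3}. The first half of the proof of
Theorem \ref{main} shows that $\Xi(\rho(\gamma_n))\to\sigma^+(x,y)$ whenever
$\gamma_n\to x$ and $y\neq x$. So $\sigma^+(x,y)$ does not depend on $y$.
Reversing the flow and replacing $(\ch,\theta)$ by $(-\ch,-\theta)$ exchanges
$\sigma^+$ with $\sigma^-$, and exchanges the two inequalities in
\eqref{anosov}. So $\sigma^-(x,y)$ does not depend on $x$. Thus
$\sigma(x,y)=(\xi^+(x),\xi^-(y))$, where the maps $\xi^{\pm}$ inherit
continuity, equivariance and transversality from $\sigma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Benoist} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes
lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

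\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov
representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21}
(2019), 3343--3414.

\bibitem{Canary} R. Canary, \emph{Anosov representations: informal lecture
notes}, 2021,
\url{https://dept.math.lsa.umich.edu/~canary/lecnotespublic.pdf}.

\bibitem{CZZ1} R. Canary, T. Zhang and A. Zimmer, \emph{Cusped Hitchin
representations and Anosov representations of geometrically finite Fuchsian
groups}, Adv. Math. \textbf{404} (2022); arXiv:2103.06588.

\bibitem{CZZ2} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson--Sullivan
measures for transverse subgroups}, J. Mod. Dyn. \textbf{20} (2024);
arXiv:2304.11515.

\bibitem{Champetier} C. Champetier, \emph{Petite simplification dans les
groupes hyperboliques}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{3} (1994),
161--221.

\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, in Essays in group
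theory, Math. Sci. Res. Inst. Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard,
\emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21}
(2017), 485--584.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations:
domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012),
357--438.

\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups:
dynamical and geometric characterizations}, Eur. J. Math. \textbf{3} (2017),
808--898.

\bibitem{Knapp} A. W. Knapp, \emph{Lie groups beyond an introduction}, second
edition, Progr. Math. \textbf{140}, Birkh\"auser, 2002.

\bibitem{Labourie} F. Labourie, \emph{Anosov flows, surface groups and curves
in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{Mineyev} I. Mineyev, \emph{Flows and joins of metric spaces}, Geom.
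Topol. \textbf{9} (2005), 403--482.

\bibitem{T} K. Tsouvalas, \emph{Anosov representations, strongly convex
cocompact groups and weak eigenvalue gaps}, arXiv:2008.04462.

\bibitem{Tukia} P. Tukia, \emph{Convergence groups and Gromov's metric
hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994), 157--187.

\bibitem{Weisman} T. Weisman, \emph{An extended definition of Anosov
representation for relatively hyperbolic groups}, arXiv:2205.07183.

\bibitem{ZZ} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via
flows I: theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
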